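\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmax}{\tau_{\max}}

\title[Accessibility in higher dimensions]{Accessibility of collapsed Anosov flows in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a $C^1$ discretized Anosov flow on a closed four-manifold is accessible unless its flow is a suspension. The same holds in all higher dimensions when one strong bundle is one-dimensional. Neither transitivity nor an invariant volume is assumed. We also prove that every collapsed Anosov flow modelled on the geodesic flow of a negatively curved manifold of dimension at least three is accessible. This yields whole connected components of partially hyperbolic diffeomorphisms whose $C^2$ volume-preserving members are all ergodic.
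\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and historical remarks}

A partially hyperbolic diffeomorphism, with invariant splitting
\[
TM=E^s\oplus E^c\oplus E^u,
\]
is \emph{accessible} if any two points are joined by a path made of finitely many strong stable and strong unstable arcs. Throughout this paper the center is one-dimensional. In that case an accessible $C^2$ volume-preserving diffeomorphism is ergodic, and even a Kolmogorov automorphism~\cite{HHU08,BW10}.

The basic examples come from Anosov flows. Grayson, Pugh and Shub~\cite{GPS94} proved stable ergodicity for the time-one map of the geodesic flow of a hyperbolic surface. Stable accessibility of time-one maps was obtained by Katok and Kononenko~\cite{KK96} for contact Anosov flows, and by Burns, Pugh and Wilkinson~\cite{BPW00} for Anosov flows whose strong foliations are not jointly integrable. By Plante~\cite{Pla72}, joint integrability forces a global cross-section. Hammerlindl~\cite{Ham17} classified the possible ergodic decompositions near suspensions, and in particular near time-one maps of codimension one Anosov flows. Apart from Hammerlindl's analysis of systems modelled on suspensions, these results are perturbative.

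Hertz, Hertz and Ures~\cite{HHU08b} proposed a global statement in dimension three: topology alone should force ergodicity, except on a few torus bundles. A central test case is the class of \emph{discretized Anosov flows}
\[
f(x)=\phi_{\tau(x)}(x),
\]
where $\phi$ is a topological Anosov flow tangent to $E^c$ and $\tau$ is continuous and positive. In every dimension this class is open and closed among partially hyperbolic diffeomorphisms with one-dimensional center~\cite{Mar23}, and its members can be far from any time-one map.

Fenley and Potrie~\cite{FP22} proved that a three-dimensional discretized Anosov flow is accessible unless $\phi$ is a suspension. They extended this to the collapsed Anosov flows of~\cite{BFP23} under a nonwandering hypothesis~\cite{FP24}, and deduced the ergodicity conjecture from their classification theorem~\cite{FP25}. Feng and Ures~\cite{FU26} removed the nonwandering hypothesis. All these proofs rely on lozenges in the two-dimensional orbit space. They leave open the following higher-dimensional form of the problem.

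\begin{conjecture}\label{conj}
A $C^1$ discretized Anosov flow on a closed connected manifold of any dimension is accessible unless its flow is a suspension.
\end{conjecture}

The closest global result known to us in higher dimensions is due to Guelman and Martinchich~\cite{GM22}. If $\phi$ is transitive and is not a suspension, then $f$ has only one minimal unstable lamination. This does not exclude, for instance, a minimal foliation tangent to $E^s\oplus E^u$. Dimension four has also acquired new interest, since Fenley, Mann and Potrie~\cite{FMP26} constructed codimension one Anosov flows beyond dimension three that are not suspensions.

\subsection{Accessibility beyond dimension three}

We work with collapsed Anosov flows, whose definition makes sense in every dimension. Their data are a topological Anosov flow $\phi$, a self orbit equivalence $\beta$ of $\phi$, and a continuous map $h$ homotopic to the identity. The map $h$ sends orbits to center curves and satisfies
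\[
f\circ h=h\circ\beta.
\]
We call the data \emph{discretized} if some positive iterate of $\beta$ has the form $x\mapsto\phi_{\tau(x)}(x)$, with $\tau$ continuous and nowhere zero. A discretized Anosov flow has such data, with $h=\id$. The model $\phi$ has \emph{codimension one} if one of its weak foliations does.

\begin{theorem}\label{thm:main}
Let $f$ be a $C^1$ collapsed Anosov flow on a closed connected manifold $M$ of dimension at least four. Assume that its data are discretized and that its model $\phi$ has codimension one. If $f$ is not accessible, then $\pi_1(M)$ is virtually solvable and $\phi$ is a suspension.
\end{theorem}

No recurrence is assumed for $f$ or for $\phi$, and $\phi$ need not be smooth. The exception is necessary, since the time-one map of a constant-roof suspension is not accessible. In dimension four every model has codimension one, so Conjecture~\ref{conj} is settled there.

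\begin{corollary}\label{cor:four}
A $C^1$ discretized Anosov flow on a closed connected four-manifold is accessible unless its flow is a suspension. The same holds in dimension greater than four if $\dim E^s=1$ or $\dim E^u=1$.
\end{corollary}

On unit tangent bundles, no restriction on the strong dimensions is needed.

\begin{theorem}\label{thm:geodesic}
Let $N$ be a closed connected negatively curved manifold of dimension at least three, and let $f$ be a $C^1$ collapsed Anosov flow on $T^1N$. Then $f$ is accessible in each of the following cases.
\begin{enumerate}
\item The model is orbit equivalent to the geodesic flow, and $\beta$ is arbitrary.
\item The data are discretized and $\chi(N)\ne0$, and the model is arbitrary.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:components}
Let $\phi$ be either the geodesic flow of such a manifold $N$, or a codimension one Anosov flow in dimension at least four that is not a suspension. Consider the connected component of $\phi_1$ in the space of $C^1$ partially hyperbolic diffeomorphisms with one-dimensional center. Every element of this component is accessible, and every $C^2$ volume-preserving element is a stably ergodic Kolmogorov automorphism.
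\end{corollary}

Conjecture~\ref{conj} is not proved here in full. When both strong bundles have dimension at least two, we obtain only Theorem~\ref{thm:geodesic} and the obstruction stated next. Nor do we treat arbitrary self orbit equivalences in Theorem~\ref{thm:main}.

\subsection{Deck displacement across the pullback lamination}

A function $\rho:\pi_1(M)\to\R$ is a \emph{homogeneous quasimorphism} if $\rho(\gamma\gamma')-\rho(\gamma)-\rho(\gamma')$ is bounded and $\rho(\gamma^n)=n\rho(\gamma)$ for all $n\in\Z$. Such a function is invariant under conjugation, and on an amenable group it is a homomorphism~\cite{Cal09}.

\begin{theorem}\label{thm:displacement}
Let $f$ be a nonaccessible $C^1$ collapsed Anosov flow with discretized data, in any dimension. There is a homogeneous quasimorphism $\rho$ on $\pi_1(M)$, positive on every closed orbit of $\phi$, with the following property: if $\rho$ is a homomorphism, then $\phi$ is a suspension.
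\end{theorem}

In particular, $f$ is accessible whenever one closed orbit of $\phi$ is freely homotopic to the inverse of another.

\subsection{Idea of the proof}

We follow the strategy of Feng and Ures~\cite{FU26}. Pull back the lamination of non-open accessibility classes by $h$, and obtain all global control in the model flow. The pullback $\Lambda$ is transverse to $\phi$ and invariant under $\beta$. For discretized data, each lifted leaf meets each lifted orbit exactly once. The iterates of one leaf then define levels in the universal cover, and $\rho$ measures how deck transformations shift these levels. This is a slithering in the sense of Thurston~\cite{Thu97}, a structure that appears in dimension three in~\cite{FP22}.

In dimension three one concludes from the opposite deck displacements at the corners of a lozenge. We replace the lozenge by a counting argument. For an unstable arc of the orbit space, we count the small pieces needed to cover it at level $n$. Stable holonomy changes this count by a bounded factor, whereas a shift of levels changes it by a large factor. Hence no nontrivial deck transformation can move an unstable arc to one of its own stable holonomy images.

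This fact has two uses. First, a free-side argument shows that the weak stable foliation is minimal. It is modelled on~\cite[Section 5]{FU26} and on the transitivity theorems of Newhouse~\cite{New70} and Verjovsky~\cite{Ver74}. Second, the counts then define a substitute for the Margulis measure, which gives a global product structure as in Hiraide's proof of the Franks--Newhouse theorem~\cite{Hir01}. Solodov's theorem finishes the proof, as it does for product Anosov flows~\cite{Bar95}.

Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:pullback} and~\ref{sec:levels} construct the pullback lamination and its levels, and prove Theorem~\ref{thm:displacement}. Sections~\ref{sec:growth}--\ref{sec:product} treat codimension one models. The remaining statements are proved in Section~\ref{sec:main}.

\section*{Disclosure of AI use}
This paper was produced by an AI system. The earlier results and ideas on which it relies are credited in the text.

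\section{Preliminaries}\label{sec:prelim}

\subsection{Partial hyperbolicity and accessibility classes}

The manifold $M$ is closed and connected, of dimension $d$. A $C^1$ diffeomorphism $f$ is partially hyperbolic if it preserves a continuous splitting $E^s\oplus E^c\oplus E^u$ into nonzero bundles and, for some $\ell\ge1$ and all unit vectors $v^\sigma\in E^\sigma(x)$,
\[
\|Df^\ell v^s\|<\min\{1,\|Df^\ell v^c\|\},\qquad
\max\{1,\|Df^\ell v^c\|\}<\|Df^\ell v^u\|.
\]
We always assume $\dim E^c=1$.

Let $\Gamma$ be the union of the accessibility classes that are not open. It is compact and invariant, and these classes laminate it by $C^1$ hypersurfaces tangent to $E^s\oplus E^u$, which $f$ permutes. This holds in every dimension and uses no invariant measure; see~\cite[Appendices A and B]{HHU08} and~\cite{Ham17}. If $f$ is not accessible, then $\Gamma\ne\varnothing$, because $M$ is connected.

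\subsection{Topological Anosov flows}

We lift a Riemannian metric to the universal cover $\wt M$ and identify $\pi_1(M)$ with the deck group. A \emph{topological Anosov flow} is a continuous flow $\phi$ with the following two properties.

\begin{enumerate}
\item[(A1)] There is a finite atlas of \emph{product charts}, with coordinates $(s,u,t)$ in a box of $\R^p\times\R^q\times\R$, where $p,q\ge1$. The flow is translation in $t$. The plaques $\{u=\mathrm{const}\}$ and $\{s=\mathrm{const}\}$ define two foliations, called weak stable and weak unstable. Each chart extends to a neighborhood of the closure of its box.
\item[(A2)] For every $\eps>0$ there is $T>0$ such that, if $x,y\in\wt M$ lie in a common weak stable plaque and $t\ge T$, then the orbit of $y$ passes within $\eps$ of $\wt\phi_t(x)$. The same holds for weak unstable plaques and $t\le-T$.
\end{enumerate}

Smooth Anosov flows satisfy these conditions. So does the flow of a discretized Anosov flow $f$. Indeed, $f$ is dynamically coherent, and the weak leaves are the saturations of the orbits by strong leaves~\cite{Mar23}. Condition (A2) follows because $f$ contracts strong stable arcs uniformly and moves points forward by bounded positive times, and symmetrically for $f^{-1}$.

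We call $\phi$ a \emph{suspension} if there is a continuous map $M\to\R/\Z$ that is strictly increasing along orbits. Its level sets are then global cross-sections.

\subsection{Collapse data}

A \emph{self orbit equivalence} is a homeomorphism mapping orbits onto orbits and preserving their orientation. As in~\cite[Definition 2.7]{BFP23}, the triple $(\phi,h,\beta)$ is \emph{collapse data} for $f$ if $\beta$ is a self orbit equivalence of the topological Anosov flow $\phi$, the map $h$ is continuous and homotopic to the identity, $f\circ h=h\circ\beta$, and each curve $t\mapsto h(\phi_t(x))$ is differentiable with nonzero derivative in $E^c$. The map $h$ is onto. We assume nothing about its fibers or about the images of weak leaves.

\section{Pulling back the accessibility lamination}\label{sec:pullback}

The argument in this section is that of~\cite[Proposition 4.1]{FU26}. We include it to make clear that the dimension plays no role.

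Take a small smooth chart $(z',z_d)\in\R^{d-1}\times\R$ in which $E^c$ is nearly vertical and $E^s\oplus E^u$ is nearly horizontal. Let $z_d=g(z')$ be a $C^1$ graph of small slope. Along an arc of a curve $h(\phi_t(x))$ contained in the chart, the function $z_d-g(z')$ has nowhere vanishing derivative. By Darboux's theorem,
\begin{equation}\label{eq:monotone}
z_d-g(z')\ \text{ is strictly monotone along this arc.}
\end{equation}

\begin{proposition}\label{prop:pullback}
Suppose that $\Gamma\ne\varnothing$. Then $\Lambda=h^{-1}(\Gamma)$ is a nonempty compact lamination. In flow boxes its plaques are pairwise disjoint graphs of continuous functions over a transverse disk, depending continuously on a compact parameter. The map $\beta$ permutes the leaves of $\Lambda$ by homeomorphisms for the leaf topology.
\end{proposition}

\begin{proof}
The set $\Lambda$ is nonempty and compact, and $\beta(\Lambda)=\Lambda$. Let $x\in\Lambda$. In a chart as above around $h(x)$, the plaques $P_a$ of $\Gamma$ are disjoint graphs of small slope. Let $P_{a_0}$ contain $h(x)$.

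For small $\eta>0$, property~\eqref{eq:monotone} puts $h(\phi_{-\eta}(x))$ and $h(\phi_\eta(x))$ strictly on opposite sides of $P_{a_0}$. This persists when $x$ is replaced by a point $y$ of a small transverse disk and $a_0$ by a nearby parameter $a$. Hence there is exactly one $\theta_a(y)\in(-\eta,\eta)$ with $h(\phi_{\theta_a(y)}(y))\in P_a$. Uniqueness and compactness make $\theta_a(y)$ jointly continuous. The graphs of the functions $\theta_a$ are disjoint and cover $\Lambda$ near $x$. Graphs from different boxes are locally compatible, because the plaques of $\Gamma$ are.

The map $f$ sends a small piece of a plaque of $\Gamma$ into a single plaque. Since $h\beta=fh$, the map $\beta$ sends a small piece of one of our graphs into a single graph. The same applies to $\beta^{-1}$.
\end{proof}

Compactness and the continuity of the graphs give the following uniform transversality. For every $\eps>0$ there is $\eta>0$ such that, for each leaf $L$ of the lifted lamination $\wt\Lambda$ and each $x\in L$,
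\begin{equation}\label{eq:transverse}
\text{an orbit passing within $\eta$ of $x$ meets $L$ within $\eps$ of $x$.}
\end{equation}

\section{Uniform intersection and deck displacement}\label{sec:levels}

From here to the end of Section~\ref{sec:product}, $f$ is not accessible and its data are discretized. Replace $\beta$ by an iterate so that $\beta(x)=\phi_{\tau(x)}(x)$. The function $\tau$ has constant sign. Replacing $\beta$ by $\beta^{-1}$ if necessary, we have
\[
0<\tau_{\min}\le\tau\le\tmax.
\]
Only $\phi$, $\beta$ and $\Lambda$ will be used. The lift $\wt\beta(x)=\wt\phi_{\tau(x)}(x)$ commutes with all deck transformations.

\subsection{Lifted leaves are global sections}

\begin{proposition}\label{prop:section}
For every leaf $L$ of $\wt\Lambda$, the map $(y,t)\mapsto\wt\phi_t(y)$ is a homeomorphism from $L\times\R$ onto $\wt M$. In particular, every orbit segment of length $\tmax$ meets $\Lambda$.
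\end{proposition}

\begin{proof}
Give $\wt\Lambda$ its leaf topology, and identify
\[
\mathcal E=\{(x,t)\in\wt M\times\R:\wt\phi_t(x)\in\wt\Lambda\}
\]
with $\wt\Lambda\times\R$ through $(x,t)\mapsto(\wt\phi_t(x),t)$. The projection $\mathcal E\to\wt M$ to the first coordinate is a local homeomorphism. We show that it is a covering.

Fix $x_0\in\wt M$. Choose a connected open neighborhood $V$ of $x_0$ such that all the sets $\wt\phi_t(V)$, $0\le t\le\tmax$, are very small. If $(x,t)\in\mathcal E$ with $x\in V$ and $0\le t\le\tmax$, then the plaque through $\wt\phi_t(x)$ crosses the local orbits of all points of $\wt\phi_t(V)$. Thus $(x,t)$ lies on a continuous section of $\mathcal E$ over all of $V$.

The map $t\mapsto t+\tau(\wt\phi_t(x))$ is injective, because $\wt\beta$ is. It is therefore an increasing homeomorphism of $\R$. By Proposition~\ref{prop:pullback},
\[
B(x,t)=\bigl(x,\ t+\tau(\wt\phi_t(x))\bigr)
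\]
is a homeomorphism of $\mathcal E$ that preserves each fiber. Every $B$-orbit contains a point with $0\le t\le\tmax$. Consequently every point of $\mathcal E$ over $V$ lies on a section over $V$. Two such sections are equal or disjoint, since $V$ is connected. Hence $V$ is evenly covered.

As $\wt M$ is simply connected, each component of $\mathcal E$ projects homeomorphically onto it. These components are the sets $L\times\R$. The last assertion follows by iterating $\beta$ along an orbit.
\end{proof}

The orbit space $\cO=\wt M/\wt\phi$ is thus a simply connected manifold, homeomorphic to each leaf of $\wt\Lambda$. Write $o(L)$ for the point where the orbit $o$ meets the leaf $L$. The leaves are totally ordered by the flow, and both $\wt\beta$ and the deck group preserve this order.

We say that $L'$ is \emph{within $k$ steps} of $L$ if $\wt\beta^{-k}L\le L'\le\wt\beta^kL$. The flow time between $o(L)$ and $o(L')$ is then at most $k\tmax$.

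\begin{lemma}\label{lem:uniform}
Let $\eps>0$.
\begin{enumerate}
\item For each $k$ there is $\eta>0$ such that $d(o(L),o'(L))<\eta$ implies $d(o(L'),o'(L'))<\eps$ whenever $L'$ is within $k$ steps of $L$.
\item There is $T>0$ such that, if $x,y$ lie in a common weak stable plaque, $t\ge T$ and $\wt\phi_t(x)\in L$, then the orbit of $y$ meets $L$ within $\eps$ of $\wt\phi_t(x)$. The same holds for weak unstable plaques and $t\le-T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Combine~\eqref{eq:transverse} with the uniform continuity of the flow on bounded time intervals for (1), and with (A2) for (2).
\end{proof}

\subsection{Levels}

Fix a leaf $L_0$ and put $L_n=\wt\beta^nL_0$. Define $r:\wt M\to\Z$ by setting $r(x)=n$ if $x$ lies on $L_n$ or strictly between $L_n$ and $L_{n+1}$. This function is bounded on compact sets, and
\begin{equation}\label{eq:speed}
r(\wt\phi_t(x))-r(x)\ge t/\tmax-1\qquad(t\ge0).
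\end{equation}
For a deck transformation $\gamma$, let $k(\gamma)$ be the value of $r$ on $\gamma L_0$. Since $\gamma$ commutes with $\wt\beta$,
\begin{equation}\label{eq:shift}
L_{n+k(\gamma)}\le\gamma L_n<L_{n+k(\gamma)+1},
\qquad
r(\gamma x)-r(x)-k(\gamma)\in\{0,1\}.
\end{equation}
It follows that $k(\gamma\gamma')-k(\gamma)-k(\gamma')\in\{0,1\}$. Therefore
\[
\rho(\gamma)=\lim_{n\to\infty}\frac{k(\gamma^n)}n
\]
is a homogeneous quasimorphism, and $|\rho-k|\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:displacement}]
If $\gamma x=\wt\phi_t(x)$ with $t>0$, then $\gamma^nx=\wt\phi_{nt}(x)$. By~\eqref{eq:speed} and~\eqref{eq:shift}, $\rho(\gamma)\ge t/\tmax>0$.

Suppose that $\rho$ is a homomorphism. We use Schwartzman's averaging argument~\cite{Sch57}. Choose a continuous function $\theta:\wt M\to\R$ with $\theta(\gamma x)=\theta(x)+\rho(\gamma)$. By~\eqref{eq:shift} and compactness of $M$, the difference $\theta-r$ is bounded. By~\eqref{eq:speed}, there is $T>0$ with $\theta\circ\wt\phi_T-\theta\ge2$.

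Add to $\theta$ a small linear combination of primitives of closed one-forms, so that the corresponding homomorphism becomes rational and $\theta\circ\wt\phi_T-\theta\ge1$ still holds. The function $\frac1T\int_0^T\theta\circ\wt\phi_t\,dt$ has the same equivariance and has positive derivative along orbits. An integer multiple of it descends to the required map $M\to\R/\Z$.
\end{proof}

\section{Growth of unstable arcs}\label{sec:growth}

In Sections~\ref{sec:growth}--\ref{sec:product} we assume in addition that $d\ge4$ and that $\phi$ has codimension one. Reversing the flow and inverting $\beta$ preserves the setting of Section~\ref{sec:levels}. We may thus assume that $q=1$ and $p=d-2\ge2$.

The weak foliations induce foliations $\cG^s$ and $\cG^u$ of $\cO$, of dimensions $p$ and $1$, with local product charts. Since $\cO$ is simply connected, we can fix an orientation of $\cG^u$.

A \emph{$u$-arc} is a locally injective path $I:[a,b]\to\cO$, $a<b$, in a leaf of $\cG^u$. We consider it up to increasing reparametrization. Its trace in a leaf $L$ of $\wt\Lambda$ is the path $I(L)$. Two $u$-arcs $I,J$ are \emph{$s$-related}, written $I\sim J$, if there is a continuous map $R:[0,1]\times[a,b]\to\cO$ such that
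\[
R(0,\cdot)=I,\qquad R(1,\cdot)=J,
\]
each $R(\sigma,\cdot)$ is a $u$-arc, and each $R(\cdot,v)$ is a path in a leaf of $\cG^s$. We also say that $J$ is obtained by \emph{transporting} $I$ along the path $R(\cdot,a)$. This is an equivalence relation, and deck transformations respect it.

Fix $\delta>0$ so that every subset of $\wt M$ of diameter at most $3\delta$ lies in a lifted product chart. If $\diam I(L)\le3\delta$, then $I(L)$ lies in one weak unstable plaque, and its $u$-coordinate is monotone. By~\eqref{eq:transverse}, a short range of $u$-coordinates forces a small diameter. We obtain two facts.
\begin{enumerate}
\item[(B1)] For each $\eps>0$, an arc with $\diam I(L)\le3\delta$ can be cut into at most $C(\eps)$ subarcs whose traces in $L$ have diameter at most $\eps$.
\item[(B2)] There is $\eta_0>0$ such that, if $\diam I(L)=\delta$, then the $u$-coordinate of $I(L)$ in such a chart sweeps an interval of length at least $\eta_0$.
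\end{enumerate}

Let $N(I,L)$ be the least number of pieces in a subdivision of $I$ into subarcs whose traces in $L$ have diameter at most $\delta$. Put $N_n(I)=N(I,L_n)$. Clearly $N(\gamma I,\gamma L)=N(I,L)$ for every deck transformation $\gamma$.

\begin{lemma}\label{lem:count}
There are constants $C\ge1$ and $C_k\ge1$, independent of the arcs and leaves, with the following properties.
\begin{enumerate}
\item If $I$ is the concatenation of $I'$ and $I''$, then
\[
N_n(I')+N_n(I'')-1\le N_n(I)\le N_n(I')+N_n(I'').
\]
\item If $L'$ is within $k$ steps of $L$, then $N(I,L')\le C_kN(I,L)$.
\item $N_n(I)\to\infty$ as $n\to+\infty$. For each integer $A\ge1$ and all sufficiently large $k$,
\[
N_{n+k}(I)\ge A\,(N_n(I)-1)\qquad\text{for all $n$ and $I$.}
\]
\item If $I\sim J$, then $N_n(J)\le C\,N_n(I)$ for all sufficiently large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by concatenating or splitting subdivisions. For (2), use (B1) to cut each piece into boundedly many pieces of diameter less than the constant $\eta$ given by Lemma~\ref{lem:uniform}(1) for $\eps=\delta$.

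By the unstable case of Lemma~\ref{lem:uniform}(2), there are numbers $\eps_k\to0$ such that a piece of diameter at most $\delta$ in $L_{n+k}$ has diameter at most $\eps_k$ in $L_n$. Hence $0<\diam I(L_0)\le\eps_nN_n(I)$, which gives $N_n(I)\to\infty$. If $A\eps_k\le\delta$, then any $A$ consecutive pieces at level $n+k$ form an admissible piece at level $n$. Thus $N_n(I)\le N_{n+k}(I)/A+1$. This proves (3).

For (4), divide the domain of $R$ into finitely many small rectangles, each mapped into the projection of one lifted product chart. By the stable case of Lemma~\ref{lem:uniform}(2), the distance between corresponding points of $I(L_n)$ and $J(L_n)$ tends to zero uniformly. Once it is at most $\delta$, each admissible piece of $I$ corresponds to a piece of $J$ of diameter at most $3\delta$. Now apply (B1) with $\eps=\delta$.
\end{proof}

In part (4), the threshold for $n$ depends on the rectangle, but the constant $C$ does not. This is what makes the next statement possible.

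\begin{proposition}\label{prop:strip}
If $\gamma$ is a deck transformation and $\gamma I\sim I$ for some $u$-arc $I$, then $\gamma=\id$.
\end{proposition}

\begin{proof}
We have $\gamma^jI\sim I$ for every $j\in\Z$. Put $k_j=k(\gamma^j)$. By~\eqref{eq:shift}, the leaf $\gamma^{-j}L_n$ is within one step of $L_{n-k_j}$. Lemma~\ref{lem:count}(4) and (2) give, for fixed $j$ and all large $n$,
\[
N_n(I)\le C\,N_n(\gamma^jI)=C\,N(I,\gamma^{-j}L_n)\le CC_1\,N_{n-k_j}(I).
\]
If $\rho(\gamma)\ne0$, we can choose $j$ with $k_j$ arbitrarily large. This contradicts Lemma~\ref{lem:count}(3) with $A>CC_1$. Hence $\rho(\gamma)=0$, and $|k(\gamma)|\le1$.

Let $o$ be the initial point of $I$, and put $x_n=o(L_n)$. The orbits $o$ and $\gamma o$ lie in the same leaf of $\cG^s$, so the distance from $x_n$ to $y_n=(\gamma o)(L_n)$ tends to zero. The leaf $\gamma L_n$ is within two steps of $L_n$. Therefore
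\[
\gamma x_n=\wt\phi_{t_n}(y_n),\qquad |t_n|\le2\tmax.
\]
Choose deck transformations $g_n$ such that $g_nx_n$ stays in a compact set. The conjugates $g_n\gamma g_n^{-1}$ move these points a bounded distance, so they form a finite set. Along a subsequence they equal one element $\gamma'$, while $g_nx_n\to x$ and $t_n\to t$. Then $\gamma'x=\wt\phi_t(x)$.

If $t\ne0$, then $\rho(\gamma')\ne0$ by the positivity in Theorem~\ref{thm:displacement}, applied to $\gamma'$ or its inverse. This is impossible, because $\rho(\gamma')=\rho(\gamma)=0$. So $t=0$. Thus $\gamma'$ has a fixed point, and $\gamma=\id$.
\end{proof}

\section{Free sides and minimality}\label{sec:free}

This section removes the need for a transitivity hypothesis. It is the only place where we use $p\ge2$.

\begin{proposition}\label{prop:minimal}
Every weak stable leaf is dense in $M$.
\end{proposition}

Suppose instead that $\Omega\subset M$ is a nonempty proper closed union of weak stable leaves. Let $\wt\Omega\subset\cO$ be the corresponding closed set of lifted orbits. A $u$-arc is \emph{free} if its initial point belongs to $\wt\Omega$ and its other points do not. Free arcs exist, as one sees in a product chart around a boundary point of $\wt\Omega$. Transport takes free arcs to free arcs.

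Call a point of $\wt\Lambda$ \emph{exposed} if it is the initial point of $I(L)$ for some free arc $I$ with $\diam I(L)\ge\delta$. In a product chart, $\Omega$ is given by a relatively closed set of $u$-coordinates. Only finitely many points of this set are adjacent to a complementary interval of length at least $\eta_0$. By (B2),
\begin{equation}\label{eq:exposed}
\text{the exposed points project into finitely many weak stable plaques of $M$.}
\end{equation}

\begin{lemma}\label{lem:deck}
Let $F$ be the leaf of $\cG^s$ through the initial point of a free arc. Some nontrivial deck transformation preserves both $F$ and the orientation of $\cG^u$.
\end{lemma}

\begin{proof}
Let $I$ be the free arc and $o$ its initial point. By Lemma~\ref{lem:count}(3), the point $o(L_n)$ is exposed for all large $n$. By~\eqref{eq:exposed}, infinitely many of these points project to the same plaque of the same chart, with $I$ leaving the plaque on the same side.

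Fix one such index $m$. For any other such index $n$, a deck transformation $\gamma_n$ puts $\gamma_n(o(L_m))$ and $o(L_n)$ in a common plaque, with $\gamma_nI$ and $I$ leaving on the same side. Thus $\gamma_n$ preserves $F$ and the orientation of $\cG^u$. The points $o(L_n)$ leave every compact set, so $\gamma_n\ne\id$ for large $n$.
\end{proof}

Let $Z\subset\wt\Omega$ consist of the orbits with an \emph{entire free side}: one of the two $\cG^u$-rays starting at the orbit never returns to $\wt\Omega$. This set is invariant under the deck group.

\begin{lemma}\label{lem:discrete}
Every compact subset of $\cO$ contains only finitely many points of $Z$.
\end{lemma}

\begin{proof}
Let $Y\subset\Lambda$ be the projection of all points $o(L)$, where $o\in Z$ and $L$ is a leaf of $\wt\Lambda$. Then $\beta(Y)=Y$. The trace of a $\cG^u$-ray in $L$ leaves every product chart, so all these points are exposed. By~\eqref{eq:exposed}, $Y$ is covered by finitely many weak stable plaques $P_1,\dots,P_l$, each of which we may assume meets $Y$. Choose $y_i\in Y\cap P_i$, and lift each $P_i$ to $\wt M$.

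The function $r$ is bounded on the lifted plaques. Hence there is $k$ such that the leaf through any $y\in Y\cap P_i$ is within $k$ steps of the leaf $L$ through $y_i$. The point $\wt\beta^ny$ is then within flow time $c=k\tmax$ of the point where its orbit meets $\wt\beta^nL$. By Lemma~\ref{lem:uniform}(2), the latter point is within $\eps_n'$ of $\wt\beta^ny_i$, where $\eps_n'\to0$ uniformly in $y$. Thus
\[
Y=\beta^n(Y)\subset\bigcup_{i=1}^l\phi_{[-c,c]}\bigl(B(\beta^ny_i,\eps_n')\bigr).
\]
Pass to a subsequence along which $\beta^ny_i\to z_i$ for every $i$. We obtain $Y\subset\bigcup_i\phi_{[-c,c]}(z_i)$.

A compact subset of $L_0$ meets only finitely many lifts of these orbit segments, and each lift meets $L_0$ at most once. Since $L_0$ is homeomorphic to $\cO$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
Take $F$ and $\gamma\ne\id$ as in Lemma~\ref{lem:deck}. After reversing the chosen orientation of $\cG^u$ if necessary, the free arc is positively oriented. Transporting short initial subarcs shows that a positive free arc starts at every point of $F$.

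For $o\in F\setminus Z$, the positive ray from $o$ returns to $\wt\Omega$. Let $I(o)$ be its arc up to the first return. For $o'$ close to $o$ in $F$, transport of $I(o)$ to $o'$ is defined and gives $I(o')$, because $\wt\Omega$ is saturated by $\cG^s$.

The leaf $F$ is a connected manifold of dimension $p\ge2$. By Lemma~\ref{lem:discrete}, the set $F\setminus Z$ is nonempty and path connected. Join a point $o$ to $\gamma o$ inside this set. Along the path we obtain
\[
I(o)\sim I(\gamma o)=\gamma I(o).
\]
This contradicts Proposition~\ref{prop:strip}.
\end{proof}

\section{Global product structure}\label{sec:product}

Fix a $u$-arc $I_*$ and a nonprincipal ultrafilter $\omega$ on the positive integers. Define
\[
m(I)=\lim_\omega\frac{N_n(I)}{N_n(I_*)}\in[0,\infty].
\]
This number does not depend on the orientation of $I$. By Lemma~\ref{lem:count}, it is additive under concatenation, and
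\begin{equation}\label{eq:mass}
m(J)\le C\,m(I)\ \text{ if } I\sim J,
\qquad
m(\gamma I)\le C_{|k(\gamma)|+1}\,m(I).
\end{equation}

\begin{lemma}\label{lem:mass}
Every $u$-arc satisfies $0<m(I)<\infty$. Every $\cG^u$-ray has initial arcs with arbitrarily large $m$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be $u$-arcs. By Proposition~\ref{prop:minimal}, the $\cG^s$-leaf of any point of $I$ meets the interior of a deck translate of $J$. By compactness, $I$ can be cut into finitely many subarcs, each $s$-related, up to orientation, to a subarc of a translate of $J$. By~\eqref{eq:mass}, there is a finite constant $K$ with $m(I)\le K\,m(J)$. Taking $J=I_*$ gives $m(I)<\infty$. Taking $I=I_*$ gives $m(J)>0$.

Choose one lift of each product chart, and cut its $u$-axis into segments of length at most $\eta_0/3$. This gives finitely many $u$-arcs $I_1,\dots,I_l$. Suppose that $\diam J(L_0)=\delta$. Then $J(L_0)$ lies in the image of one of the chosen charts under a deck transformation $\gamma$. By (B2), $J$ contains a subarc that is $s$-related, up to orientation, to some $\gamma I_i$.

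The translated chart meets $L_0$, and $r$ is bounded on the chosen charts. By~\eqref{eq:shift}, $|k(\gamma)|$ is bounded independently of $J$. Applying~\eqref{eq:mass} to $\gamma^{-1}$ and to the $s$-relation gives $m(J)\ge c$ for a constant $c>0$. A ray contains infinitely many consecutive arcs of this kind, which proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:transport}
Every $u$-arc can be transported along every path in a leaf of $\cG^s$ that starts at its initial point.
\end{lemma}

\begin{proof}
Let $I$ be the arc and $\alpha:[0,1]\to\cO$ the path. The parameters $\sigma$ for which $I$ can be transported along $\alpha|_{[0,\sigma]}$ form an interval containing $0$. This interval is open in $[0,1]$, since a compact $u$-arc can always be transported a short distance. Let $\sigma_*$ be its supremum. For $\sigma<\sigma_*$, the transported arc $I_\sigma$ satisfies $m(I_\sigma)\le C\,m(I)$.

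By Lemma~\ref{lem:mass}, there is a $u$-arc $J$ starting at $\alpha(\sigma_*)$, oriented like $I$, with $m(J)>C^2m(I)$. For $\sigma<\sigma_*$ close to $\sigma_*$, transport $J$ back to an arc $J_\sigma$ starting at $\alpha(\sigma)$. Then
\[
m(J_\sigma)\ge m(J)/C>C\,m(I)\ge m(I_\sigma).
\]
Both are initial arcs of the same ray, so $I_\sigma$ is an initial subarc of $J_\sigma$. It can therefore be transported to $\alpha(\sigma_*)$. The interval of good parameters is closed as well as open, and equals $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:product}
The pair $(\cG^s,\cG^u)$ is homeomorphic to the pair of coordinate foliations of a product $\widehat F\times\R$, with $\widehat F$ connected.
\end{proposition}

\begin{proof}
Fix $o\in\cO$. Let $\widehat F$ be the universal cover of its $\cG^s$-leaf, and identify the universal cover of its $\cG^u$-leaf with $\R$, with $o$ corresponding to $0$. For $a\in\widehat F$ and $v\in\R$, transport the arc from $0$ to $v$ along a path representing $a$, and let $\Phi(a,v)$ be the endpoint of the result. For $v=0$, take the endpoint of the path.

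Lemma~\ref{lem:transport} and the homotopy invariance of holonomy show that $\Phi$ is well defined. It is a local homeomorphism taking the coordinate foliations to $\cG^s$ and $\cG^u$.

A path in $\cG^u$ starting at $\Phi(a,v)$ lifts under $\Phi$: transport it back to the leaf of $o$. A path in $\cG^s$ starting there also lifts: transport along it the arc from $\Phi(a,v)$ to $\Phi(a,0)$, and follow the other endpoint. Hence every product chart of $\cO$ lifts through every preimage of any of its points. So $\Phi$ is a covering map. It is a homeomorphism because $\cO$ is simply connected.
\end{proof}

\section{Accessibility and suspension models}\label{sec:main}

\subsection{Codimension one models}

We use the following theorem of Solodov; see~\cite{Bar95,FF03}. \emph{A group of orientation-preserving homeomorphisms of $\R$ in which every nontrivial element has at most one fixed point is metabelian.}

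\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is not accessible. By Proposition~\ref{prop:product}, the leaf space of $\cG^s$ is a line, and any two $u$-arcs going from one given leaf of $\cG^s$ to another are $s$-related.

Let $\gamma$ be a deck transformation preserving two distinct leaves of $\cG^s$, and let $I$ be a $u$-arc from the first to the second. Then $\gamma I\sim I$, so $\gamma=\id$ by Proposition~\ref{prop:strip}. Thus $\pi_1(M)$ acts faithfully on the line, and each nontrivial element has at most one fixed point. By Solodov's theorem, the orientation-preserving subgroup is metabelian. It has index at most two, so $\pi_1(M)$ is virtually solvable.

In particular $\pi_1(M)$ is amenable, and $\rho$ is a homomorphism. Theorem~\ref{thm:displacement} shows that $\phi$ is a suspension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Apply Theorem~\ref{thm:main} with $h=\id$ and $\beta=f$. In dimension four, $\dim E^s+\dim E^u=3$, so one of these bundles is one-dimensional.
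\end{proof}

\subsection{Unit tangent bundles}

Let $N$ be as in Theorem~\ref{thm:geodesic} and put $M=T^1N$. Since $\dim N\ge3$, we have $\pi_1(M)=\pi_1(N)$ and $\wt M=T^1\wt N$. The outer automorphism group of $\pi_1(N)$ is finite~\cite[5.4.A]{Gro87}.

\begin{lemma}\label{lem:discretized}
If $\phi$ is orbit equivalent to the geodesic flow of $N$, then all collapse data $(\phi,h,\beta)$ are discretized.
\end{lemma}

\begin{proof}
Replace $f$ and $\beta$ by a common positive iterate so that $\beta$ has a lift $\wt\beta$ commuting with the deck group. This lift is at bounded distance from the identity. A lifted orbit is determined by its ordered pair of endpoints at infinity, so $\wt\beta$ preserves each lifted orbit. The lifted flow is a free and proper action of $\R$. Hence $\beta(x)=\phi_{\tau(x)}(x)$ for a continuous function $\tau$, with $\wt\beta(x)=\wt\phi_{\tau(x)}(x)$. It remains to show that $\tau$ has no zero.

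Let $\wt h$ be a lift of $h$ commuting with the deck group. It is proper and onto. Choose the lift $\wt f$ with $\wt f\,\wt h=\wt h\,\wt\beta$. If $\tau(x)=0$, then $w=\wt h(x)$ is fixed by $\wt f$. Take a point $y\ne w$ in the local strong unstable manifold of $w$, write $y=\wt h(z)$, and put $z_n=\wt\beta^{-n}z$.

The points $\wt h(z_n)=\wt f^{-n}y$ are distinct and converge to $w$. By properness of $\wt h$, the sequence $z_n$ is bounded. It is monotone on a properly embedded orbit, so it converges along that orbit. For large $n$, the image of the orbit segment between $z_n$ and $z_{n+1}$ is therefore a very short nondegenerate center arc. Its two endpoints lie in the local strong unstable manifold of $w$, which is contained in a $C^1$ graph of small slope. This contradicts~\eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
Suppose that $f$ is not accessible. In both cases the data are discretized, so Section~\ref{sec:levels} applies.

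In case (1), a closed geodesic and its reverse give closed orbits representing $\gamma$ and $\gamma^{-1}$. Theorem~\ref{thm:displacement} yields $\rho(\gamma)>0$ and $-\rho(\gamma)>0$, which is absurd.

Consider case (2). By~\eqref{eq:shift}, $|k(\gamma)|$ is bounded by a multiple of the word length of $\gamma$. Hence $|r(x)-r(y)|\le K\,d(x,y)+K$ for some constant $K$. Together with~\eqref{eq:speed}, this shows that lifted orbits project to uniform quasigeodesics of $\wt N$. Their forward endpoints define a continuous equivariant map $e:\wt M\to\partial_\infty\wt N$.

Send each $x\in\wt M$ to the unit vector that has the same base point and points toward $e(x)$. This descends to a fiber-preserving self-map of the unit tangent bundle of $N$, or of its orientation cover if $N$ is not orientable. Let $D$ be its degree on the fibers. By naturality, the Euler class is equal to $D$ times itself. Since $\chi(N)\ne0$, we get $D=1$. Thus $e$ is onto.

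The function $r$ is unbounded above, so some $\gamma$ has $\rho(\gamma)>0$. Choose $x$ such that $e(x)$ is the repelling fixed point of $\gamma$. The forward orbit of $x$ goes to infinity at bounded distance from the set $\{\gamma^{-j}x:j\ge0\}$. Along this set $r$ tends to $-\infty$, which contradicts~\eqref{eq:speed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
By Martinchich's global stability theorem~\cite{Mar23}, every element of the component is a discretized Anosov flow that is leaf conjugate to $\phi_1$. Its flow is thus orbit equivalent to $\phi$ or to its reverse. Theorem~\ref{thm:geodesic}(1) or Theorem~\ref{thm:main} gives accessibility. The $C^2$ volume-preserving elements are Kolmogorov automorphisms by~\cite{BW10}. They are stably ergodic because the component is $C^1$-open.
\end{proof}

\end{document}
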